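\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\AGL}{\mathrm{AGL}_1(8)}
\newcommand{\AGaL}{\mathrm{A\Gamma L}_1(8)}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem{lemm}{Lemma}

\begin{document}

\title[Riemann surfaces with $4g-4$ automorphisms]{On Riemann surfaces of genus $g$ with $4g-4$ automorphisms: beyond the prime case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Compact Riemann surfaces of genus $g$ with a group of automorphisms of order $4g-4$ have been classified when $g-1$ is prime. For every $g$, we reduce their topological classification to that of certain primitive actions. When $g-1$ is squarefree we find all groups and signatures and, for solvable groups, all topological types; the latter come from $35$ primitive ones. Finitely many primitive actions account for all genera outside a set of arbitrarily small density, but not outside a set of density zero. For almost all $g$ there are $(\log g)^{\log c+o(1)}$ topological types, where $c\in\{2,3,5\}$ depends on $g$ modulo $4$.
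\end{abstract}
\maketitle

\section{Introduction and statement of the results}

The number $4g-4$ is the largest order of a group that can act on all members of a two-dimensional family of compact Riemann surfaces of genus $g\geqslant 2$. Reyes-Carocca \cite{RC} classified the surfaces with a group of this order when $g-1\geqslant 7$ is prime. They form one two-dimensional family with dihedral group and, if $g\equiv 2 \bmod 4$, one further family of dimension one. He also showed by examples that this fails for composite $g-1$.

For $g-1$ prime, the other multiples of $g-1$ were treated by Belolipetsky and Jones \cite{BJ} and by Izquierdo, Jones and Reyes-Carocca \cite{IJR}. For $g-1$ the square of a prime, the orders $3g-3$ and $5g-5$ were treated in \cite{CRC} and \cite{FRC}. Hua, Li, Zhang and Zhou \cite{HLZZ} have described the structure of the groups acting arc-transitively on maps of squarefree Euler characteristic.

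In this article we drop the primality assumption. An {\it action of genus $g$} will always be a pair $(S,G)$, where $S$ has genus $g$ and $G\leqslant\Aut(S)$ has order $4g-4$. We write $n=g-1$. The surfaces carrying an action of a given topological type form a closed irreducible family in the moduli space, so we wish to list the topological types.

We call $(S,G)$ {\it primitive} if no non-trivial cyclic normal Sylow subgroup of $G$ acts freely on $S$. If $S/G$ has genus zero, we call a character $G\to\F_p^*$ {\it allowed} when it is non-trivial on at least three entries of a generating vector of the action. Otherwise $S/G$ has genus one, and only the trivial character is allowed.

\begin{theo}\label{t1}
Let $g\geqslant 2$. The topological types of actions of genus $g$ are in bijection with the equivalence classes of the following data:
\begin{enumerate}
\item a factorization $g-1=n_0m$ with $\gcd(m,2n_0)=1$;
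\item a primitive action $(S_0,G_0)$ of genus $n_0+1$;
\item an allowed character $\chi_p:G_0\to\F_p^*$ for each prime $p\mid m$.
\end{enumerate}
Two data are equivalent if some topological equivalence between the primitive actions matches the characters. The group corresponding to a datum is $C_m\rtimes G_0$, where $G_0$ acts through the $\chi_p$. It acts with the same signature as $G_0$, the subgroup $C_m$ acts freely, and $(S/C_m,G_0)$ has the type of $(S_0,G_0)$.
\end{theo}

We call the type of $(S_0,G_0)$ the {\it core} of the action. Thus all unramified cyclic covers with a given core and given characters lie in a single family.

The next two theorems determine the cores when $g-1$ is squarefree. Let $\omega(m)$ be the number of prime divisors of $m$, let $\varphi$ be Euler's function, and put
$$[d_1,\ldots,d_k]=\prod_{p\mid m}\ \sum_{i\,:\,d_i\mid p-1}\varphi(d_i).$$
We omit the genus from signatures of genus zero, and write $(2^5)$ for $(2,2,2,2,2)$.

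\begin{theo}\label{t2}
There are exactly $35$ topological types of primitive actions with $n_0$ squarefree and $G_0$ solvable, namely those in Table \ref{tab}. For $m>1$ coprime to $2n_0$, the last column gives the number of topological types of genus $1+n_0m$ with each of these cores.
\end{theo}

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|l|l|l|l|}\hline
$n_0$ & $G_0$ & signature & vector & types with this core\\ \hline
1 & $C_2^2$ & $(2^5)$ & $(u,u,u,v,uv)$ & $2^{\omega(m)-1}$\\
 & $C_4$ & $(2,2,4,4)$ & $(2,2,1,3)$ & $[4]/2$\\ \hline
2 & $C_2^3$ & $(2^5)$ & $(u,v,uv,w,w)$ & $(3^{\omega(m)}+3)/6$\\
 & $C_4\times C_2$ & $(2,2,4,4)$ & $(u,u,a,a^{-1})$ & $([2,4]+1)/2$\\
 & $C_4\times C_2$ & $(2,2,4,4)$ & $(u,a^2u,a,a)$ & $([2,4,4]+1)/2$\\
 & $C_4\times C_2$ & $(2,2,4,4)$ & $(a^2,u,a,au)$ & $([4,4]+[4])/2$\\
 & $C_8$ & $(4,8,8)$ & $(6,1,1)$ & $[4,8]$\\
 & $C_8$ & $(4,8,8)$ & $(2,1,5)$ & $([4,8]+[4])/2$\\
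 & $\D_4$ & $(2^5),\ (2,2,4,4),\ (1;2)$ & & $1$\\
 & $\mathbf{Q}_8$ & $(1;2)$ & & $1$\\ \hline
3 & $C_{12}$ & $(3,12,12)$ & $(4,1,7)$ & $([3,6,12]+[3,6])/2$\\
 & $C_{12}$ & $(4,6,12)$ & $(9,2,1)$ & $[4,6,12]$\\
 & $C_6\times C_2$ & $(6,6,6)$ & $(tu,tv,tuv)$ & $([3,6,6,6]+3[3,6]+2[3])/6$\\
 & $C_6\times C_2$ & $(2,2,3,6)$ & $(u,v,t,t^2uv)$ & $([6,6,6]+[6])/2$\\
 & $\D_6$ & $(2,2,3,6)$ & & $0$\\
 & $A_4$ & $(1;2)$ & & $1$\\
 & $A_4$ & $(2,3,3,3)$ & & $[3]$\\ \hline
5 & $C_{20}$ & $(4,5,20)$ & $(5,4,11)$ & $[10,20]$\\ \hline
6 & $C_{24}$ & $(3,8,24)$ & $(8,3,13)$ & $[6,12,24]$\\
 & $C_{12}\times C_2$ & $(4,6,12)$ & $(a,tu,a^3t^2u)$ & $[4,6,6,12,12]$\\
 & $S_4$ & $(2^5),\ (2,2,4,4)$ & & $1$\\
 & $\SL_2(3)$ & $(2,3,3,3),\ (6,6,6)$ & & $[3]$\\
 & $A_4\times C_2$ & $(1;2)$ & & $1$\\
 & $A_4\times C_2$ & $(2,2,3,6)^*$ & & $[6]$\\ \hline
14 & $\AGL$ & $(1;2)$ & & $1$\\ \hline
15 & $A_4\times C_5$ & $(3,10,15)$ & & $[15]$\\ \hline
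42 & $\AGaL$ & $(2,3,3,3)^*,\ (6,6,6)^*$ & & $[3]$\\ \hline
\end{tabular}
\medskip
\caption{Each signature in a row stands for one type, or for two if starred. Cyclic groups are written additively; $u,v,w$ have order $2$, $t$ has order $3$ and $a$ has order $4$.}\label{tab}
\end{table}

\begin{theo}\label{t3}
The non-solvable groups $G_0$ of primitive actions with $n_0$ squarefree are among the following, where $\ell\geqslant 5$ is prime and $|G_0|/4$ is squarefree.
\begin{center}
\begin{tabular}{|l|l|}\hline
$\PSL_2(\ell)$, Janko's $J_1$ & all the signatures in \eqref{sig}\\ \hline
$\PSL_2(\ell)\times C_2$ & $(1;2),\ (2^5),\ (2,2,3,6)$, and $(6,6,6)$ if $\ell\equiv\pm1 \bmod 12$\\ \hline
$\PGL_2(\ell)$ & $(1;2),\ (2^5),\ (2,2,4,4),\ (2,2,3,6)$,\\
 & $(3,12,12),\ (4,5,20),\ (4,6,12)$\\ \hline
$\SL_2(\ell)$ & $(3,7,42),\ (3,10,15),\ (3,12,12),\ (4,5,20),\ (5,5,10)$\\ \hline
\end{tabular}
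\end{center}
A signature occurs for $G_0$ if and only if it is listed and its periods are orders of elements of $G_0$, with four exceptions: $(1;2)$ does not occur for $\PSL_2(5)$, $\PSL_2(5)\times C_2$ or $\PSL_2(7)$, and $(2^5)$ does not occur for $\PSL_2(7)$.

For $m>1$ coprime to $2n_0$, the groups acting in genus $1+n_0m$ with these cores are exactly:
\begin{enumerate}
\item $C_m\times G_0$ with signature $(1;2)$, whenever this signature occurs for $G_0$;
\item $\D_m\times\PSL_2(\ell)$ with signature $(2^5)$;
\item $C_m\rtimes\PGL_2(\ell)$, where the elements outside $\PSL_2(\ell)$ invert $C_m$, with signature $(2,2,4,4)$ and, if $\ell>5$, with signature $(2^5)$.
\end{enumerate}
\end{theo}

Hence the groups and signatures are known for every squarefree $g-1$. We do not count the topological types of the non-solvable cores. For $\PSL_2(\ell)$ this leads to strong approximation problems of the kind studied in \cite{Chen}, \cite{KN} and \cite{Martin}. These cores are rare, however, and the topological classification is complete for more than half of all genera.

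\begin{coro}\label{c1}
If $n=g-1$ is squarefree and is not divisible by $\ell(\ell^2-1)/8$ for any prime $\ell\geqslant5$, then Theorems \ref{t1} and \ref{t2} list all topological types of genus $g$. These genera have lower density greater than $0.57$. In particular, if $n>1$ is squarefree and coprime to $6$, the types are the following.
\begin{enumerate}
\item There are $2^{\omega(n)-1}$ two-dimensional families with signature $(2^5)$, one for each unordered factorization $n=de$. The group is $\D_d\times\D_e$.
\item If all prime divisors of $n$ are $1 \bmod 4$, there are $2^{\omega(n)-1}$ one-dimensional families with signature $(2,2,4,4)$, one for each pair $\pm r$ of square roots of $-1$ modulo $n$. The group is $\langle a,b: a^n=b^4=1,\ bab^{-1}=a^r\rangle$.
\item If $n=5m$ and all prime divisors of $m$ are $1\bmod 5$, there are $4^{\omega(m)}3^k$ quasiplatonic actions with signature $(4,5,20)$, where $k$ of these primes are $1 \bmod 20$. The groups have the form $C_m\rtimes C_{20}$.
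\end{enumerate}
\end{coro}

For $n\geqslant7$ prime this is \cite[Theorem 1]{RC}. One would like to have a finite table of cores valid in every genus. The last two theorems say how close one can come.

\begin{theo}\label{t4}
For each $\varepsilon>0$ there is a finite set of primitive types which contains the core of every action of genus $g$, for all $g$ outside a set of upper density less than $\varepsilon$.

Moreover, as $g\to\infty$ in a set of density one, the number of topological types of genus $g$ is
$$(\log g)^{\log c+o(1)},\qquad\text{where}\quad c=\begin{cases}2&\text{if $g$ is even,}\\ 3&\text{if } g\equiv 3\bmod 4,\\ 5&\text{if } g\equiv 1\bmod 4,\end{cases}$$
and the proportion of them with signature $(2^5)$ tends to one.
\end{theo}

\begin{theo}\label{t5}
For infinitely many $g$, at least $g^{(\log g)/400}$ pairwise non-isomorphic groups have a primitive action of genus $g$ with signature $(2^5)$ which is a core in a set of genera of positive density. In particular, no finite set of cores suffices for a set of genera of density one.
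\end{theo}

Section \ref{pre} fixes the background, and Section \ref{exi} constructs the families and proves their irreducibility. Theorems \ref{t1}--\ref{t4} are proved in Sections \ref{s1}--\ref{s4}. The examples giving Theorem \ref{t5} are in Section \ref{s5}.

\section{Preliminaries}\label{pre}

\subsection{Fuchsian groups and group actions}
A Fuchsian group $\Delta$ of signature $(h;m_1,\ldots,m_l)$ has generators $a_j,b_j,x_i$ and relations $x_i^{m_i}=\prod_j[a_j,b_j]\prod_i x_i=1$, where $[a,b]=aba^{-1}b^{-1}$. An action of $G$ is given by an epimorphism $\theta:\Delta\to G$ with torsion-free kernel. The images of the generators form its {\it generating vector}.

By the Riemann--Hurwitz formula, $|G|=4g-4$ if and only if $2h-2+\sum(1-1/m_i)=1/2$. The solutions (see \cite[Section 3]{IJR}) are
\begin{equation}\label{sig}
\begin{gathered}
(2^5),\ (1;2),\ (2,2,4,4),\ (2,2,3,6),\ (2,3,3,3),\ (3,7,42),\ (3,8,24),\ (3,9,18),\\
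(3,10,15),\ (3,12,12),\ (4,5,20),\ (4,6,12),\ (4,8,8),\ (5,5,10),\ (6,6,6).
\end{gathered}
\end{equation}
From now on $\Delta$ has one of these signatures. Each has an even period, and all periods divide $2520$. A Sylow $p$-subgroup of $G$ acts freely if and only if $p$ divides no period.

We regard characters of $G$ as characters of $\Delta$. The order of an allowed character divides the least common multiple of the periods.

\subsection{Topological equivalence}
Let $\B\leqslant\Aut(\Delta)$ be the group induced by the orientation-preserving homeomorphisms of the quotient orbifold. Topological types correspond to $\B$-orbits of kernels or, equivalently, to $(\Aut(G)\times\B)$-orbits of generating vectors. Each type defines a closed irreducible subvariety of the moduli space, of dimension $3h-3+l$. See \cite{Br1} and \cite{Br2}.

If $h=1$, then $\B$ contains the twists $(a_1,b_1)\mapsto(a_1,b_1a_1)$ and $(a_1,b_1)\mapsto(a_1b_1,b_1)$. They generate $\SL_2(\mathbb Z)$ on the abelianization.

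If $h=0$, then $\B$ acts through the products of braid moves $(x_i,x_{i+1})\mapsto(x_ix_{i+1}x_i^{-1},x_i)$ and their inverses that preserve the sequence of periods. It therefore permutes the values of a character on the $x_i$. For $i<j$ it contains the twist $\tau_{ij}$, which conjugates $x_i$ and $x_j$ by $x_ix_j$, conjugates $x_k$ by $[x_i,x_j]$ for $i<k<j$, and fixes the other generators.

\subsection*{Notation}
We write $C_n$ for the cyclic group of order $n$, $\D_n$ for the dihedral group of order $2n$ (so $\D_1=C_2$), and $\mathbf Q_8$ for the quaternion group. Also $\AGL=C_2^3\rtimes C_7$ and $\AGaL=C_2^3\rtimes(C_7\rtimes C_3)$ are the affine and semi-affine groups of $\F_8$.

\section{Existence and irreducibility of the families}\label{exi}

Cyclic covers of genus two actions are described by homology modules in \cite{BJ} and \cite{IJR}. The action of braids on affine representations is also classical; see \cite{Bouw} and \cite{CM}, and \cite{CLP} for dihedral covers. What we need in addition is to move the cover at one prime while keeping the rest of the action fixed.

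Let $p$ be a prime dividing no period, and let $R=\mathbb Z/p^k$. Identify $\F_p^*$ with the subgroup of order $p-1$ of $R^*$. For $\chi:\Delta\to\F_p^*$, let $R_\chi$ be the corresponding $\Delta$-module, and let $\nu(\chi)$ be the number of $i$ with $\chi(x_i)\neq1$. By a {\it line} in an $R$-module we mean a submodule isomorphic to $R$.

\begin{lemm}\label{l1}
The module $H^1(\Delta,R_\chi)$ vanishes unless $\chi$ is allowed. In that case it is free, of rank $2$ if $h=1$, and of rank $\nu(\chi)-2\in\{1,2\}$ if $h=0$.
\end{lemm}

\begin{proof}
Cocycles are homomorphisms $\rho$ from $\Delta$ to the affine group of $R$ with linear part $\chi$. Coboundaries are those with a global fixed point. If $\chi(x_i)=1$, then $\rho(x_i)$ is a translation of order prime to $p$, hence trivial. Otherwise $1-\chi(x_i)$ is a unit, and $\rho(x_i)$ is determined by its unique fixed point $f_i\in R$.

Let $h=0$. If $\chi=1$ then $\rho$ is trivial. If $\chi\neq1$, the only condition on the $f_i$ is the relation $\prod x_i=1$, which is one linear equation with unit coefficients. The coboundaries are the constant tuples. So the cohomology is free of rank $\nu(\chi)-2$. Finally $\nu(\chi)\ne5$, because $(-1)^5\neq1$.

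Let $h=1$. Then $\rho(x_1)=1$, so $\rho(a_1)$ and $\rho(b_1)$ commute. They are arbitrary translations if $\chi=1$, and they have a common fixed point otherwise.
\end{proof}

\begin{lemm}\label{l2}
Let $\chi$ be allowed, and let $L\leqslant\ker\chi$ be a normal subgroup of $\Delta$ of finite index $e$ prime to $p$. Then the group of elements of $\B$ inducing the identity on $\Delta/L$ is transitive on the lines of $H^1(\Delta,R_\chi)$.
\end{lemm}

\begin{proof}
We may assume that the rank is two. If $h=1$, the $e$-th powers of the two twists induce the identity on $\Delta/L$. They act on $H^1=R^2$ by $\left(\begin{smallmatrix}1&e\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\e&1\end{smallmatrix}\right)$. These matrices generate $\SL_2(R)$, which is transitive on lines.

Let $h=0$, so that $\nu(\chi)=4$. The signature is then $(2^5)$, $(2,2,4,4)$ or $(2,2,3,6)$. After applying an element of $\B$ to both $\chi$ and $L$, we may assume that
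$$(\chi(x_1),\ldots,\chi(x_4))=(-1,-1,t,t^{-1}),\qquad t\neq1.$$
Then $(u,v)=(f_1-f_2,\,f_2-f_3)$ are coordinates on $H^1$. Since $\rho(x_1x_2)$ is the translation by $2u$, the twist $\tau_{12}$ acts by $(u,v)\mapsto(u,v+2u)$. Its fixed line is $u=0$.

The twist $\tau_{23}$ sends the cocycle with $(f_1,f_2,f_3)=(0,0,1)$ to one with $f_1=0$ and $f_2=\rho(x_2x_3)(0)=t-1$, which is a unit. Hence the line $u=0$ and its image under $\tau_{23}$ span $H^1$. In a basis adapted to these two lines, $\tau_{12}$ and its conjugate by $\tau_{23}$ are opposite elementary matrices whose off-diagonal entries are units. Their $e$-th powers therefore generate $\SL_2(R)$.

Finally, $\tau_{12}^e$ conjugates $x_1$ and $x_2$ by $(x_1x_2)^e$. So it induces the identity on every quotient of $\Delta$ of order $e$, and the same holds for its conjugates in $\B$.
\end{proof}

\begin{prop}\label{p1}
Let $K_0$ be a torsion-free normal subgroup of index $4n_0$ in $\Delta$, and let $m$ be coprime to $2n_0$. Consider the normal subgroups $K\leqslant K_0$ of $\Delta$ with $K_0/K\cong C_m$. For each prime $p\mid m$, let $\chi_p$ be the character by which $\Delta/K_0$ acts on the Sylow $p$-subgroup of $K_0/K$. Then:
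\begin{enumerate}
\item each $\chi_p$ is allowed;
\item every tuple $(\chi_p)_{p\mid m}$ of allowed characters of $\Delta/K_0$ occurs;
\item two subgroups $K$ with the same tuple lie in the same $\B$-orbit.
\end{enumerate}
\end{prop}

\begin{proof}
Write $m=\prod p^{k_p}$. The periods divide $4n_0$, so they are prime to $m$. Giving $K$ amounts to giving normal subgroups $K_p\leqslant K_0$ of $\Delta$ with $K_0/K_p\cong R=\mathbb Z/p^{k_p}$, by means of $K=\bigcap K_p$. The character $\chi_p$ has order prime to $p$, so its values lie in $\F_p^*$.

The subgroups $K_p$ with character $\chi$ are the kernels of the $\Delta$-equivariant epimorphisms $K_0\to R_\chi$. They thus correspond to the lines of $\mathrm{Hom}(K_0,R_\chi)^\Delta$. As $4n_0$ is a unit of $R$, restriction identifies $H^1(\Delta,R_\chi)$ with this module. Lemma \ref{l1} now gives (1) and (2).

For (3), apply Lemma \ref{l2} with $L=K_0\cap\bigcap_{q\neq p}K_q$. It moves $K_p$ to any other subgroup with the same character, and fixes $K_0$ and all the other $K_q$ and $\chi_q$. Do this for one prime after another.
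\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s1}

Given $(S,G)$, let $N$ be the product of the cyclic normal Sylow subgroups that act freely. It is a cyclic normal Hall subgroup, and its order $m$ is prime to the periods, hence odd. Thus $G_0=G/N$ acts on $S/N$ with the same signature. By the Schur--Zassenhaus theorem, $G=N\rtimes G_0$.

The action of $G_0$ is primitive. Indeed, suppose that $P$ is a Sylow subgroup of $G$ such that $PN/N$ is non-trivial, cyclic and normal and acts freely. Then $|P|$ is prime to the periods, so $P$ centralizes $N$ by Proposition \ref{p1}(1). Hence $P$ is characteristic in $PN=P\times N$, and therefore normal in $G$. This gives $P\leqslant N$, a contradiction.

Conversely, let $N'$ be a cyclic normal Hall subgroup acting freely, with primitive quotient. Then $N'\leqslant N$, and any non-trivial Sylow subgroup of $N/N'$ would contradict primitivity. So $N'=N$.

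An action therefore determines a unique datum, and equivalent actions determine equivalent data. By Proposition \ref{p1}(2) every datum arises, and by Proposition \ref{p1}(3) it determines the topological type. \qed

\section{Proof of Theorem \ref{t2}}\label{s2}

Let $(S,G)$ be primitive, with $|G|=4n$ and $n$ squarefree. Write $g_i=\theta(x_i)$.

\medskip
{\bf Claim 1.} {\it Suppose that $G$, solvable or not, has a normal subgroup $P$ of prime order $p\geqslant5$. Then the action is that of $C_{20}$ or of $A_4\times C_5$ in Table \ref{tab}.}

By primitivity, $p$ divides a period. So the signature is $(3,7,42)$, $(5,5,10)$, $(4,5,20)$ or $(3,10,15)$. The orders of the $g_i$ modulo $P$ are $(3,1,6)$, $(1,1,2)$, $(4,1,4)$ or $(3,2,3)$, respectively. The first two are impossible, and the others give $G/P=C_4$ or $A_4$. In both cases $g_2$ and $g_3$ centralize $P$, so $G=G/P\times C_5$. The epimorphism of $\Delta$ onto each factor exists and has a unique kernel.

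\medskip
{\bf Claim 2.} {\it In all other solvable cases, either $n\mid 6$, or $G$ is $\AGL$ or $\AGaL$.}

The Fitting subgroup is now $O_2(G)\times O_3(G)$, and it contains its centralizer. So an element of prime order $p\geqslant5$ acts non-trivially on $V=O_2(G)$, which has order at most $8$. This forces $p=7$ and $V=C_2^3$. If $O_3(G)=1$, then $G/V$ is a subgroup of order $7$ or $21$ of $\GL_3(2)$, as claimed.

Otherwise $G=\AGL\times C_3$. This group maps onto $C_7$ and has no element of order $42$, so the signature is $(1;2)$. But then $C_3$ acts freely, contrary to primitivity.

\medskip
{\bf Claim 3.} {\it The rows with $n=1,2$ are correct.}

The signature is $(2^5)$, $(2,2,4,4)$, $(4,8,8)$ or $(1;2)$. Suppose first that $G$ is abelian, which excludes $(1;2)$.

For $(2^5)$ and $C_2^2$, the three involutions occur with multiplicities of equal parity, hence $3,1,1$. For $(2^5)$ and $C_2^3$, the kernel of $\Delta^{\rm ab}=C_2^4\to G$ is generated by some $x_ix_j$. For $(2,2,4,4)$ and $C_4$, the vector is unique up to sign. For $(2,2,4,4)$ and $|G|=8$, the kernel of $\Delta^{\rm ab}=C_2^2\times C_4\to G$ is generated by one of
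$$x_1x_2,\qquad x_1x_2x_3^2,\qquad x_1x_3^2,\qquad x_2x_3^2,$$
and only the last two are equivalent. For $(4,8,8)$ we may take $g_2=1\in C_8$, and then $g_3=1$ or $5$.

Now let $G$ be $\D_4$ or $\mathbf Q_8$. For $(1;2)$, the group $\B$ is transitive on the bases of $G/Z(G)$, and the four lifts of a basis are conjugate. So there is one type for each group. No other signature occurs for $\mathbf Q_8$, whose only involution is central.

Let $\D_4=\langle r,s\rangle$ with $r$ of order $4$. For $(2,2,4,4)$ we may take $g_1=s$, $g_3=r^{\pm1}$ and $g_4=r$. Then $g_2$ is a reflection, and $\tau_{23}$ inverts $g_3$ and fixes $g_4$. For $(2^5)$, generation and the product relation force one central entry and two reflections from each class. We reach $(s,s,sr,sr^3,r^2)$ or $(s,sr^2,sr,sr,r^2)$. Interchanging the first two pairs and applying an outer automorphism identifies these vectors.

\medskip
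{\bf Claim 4.} {\it If $n=3,6$ and the Sylow $3$-subgroup $P$ is normal, the types are the abelian ones in the table and that of $\D_6$.}

Some period is divisible by $3$, and the orders of the $g_i$ in $Q=G/P$ are the $2$-parts of the periods. This excludes $(2,3,3,3)$. It gives $Q=C_8$ for $(3,8,24)$, $Q=C_4$ for $(3,12,12)$, $Q=C_4$ or $C_4\times C_2$ for $(4,6,12)$, and $Q=C_2^2$ for $(6,6,6)$ and $(2,2,3,6)$.

Every $g_i$ of order divisible by $3$ centralizes $P$. So $G=P\times Q$, unless the signature is $(2,2,3,6)$ and $G=\D_6$. If $G=P\times Q$, both components of the vector are unique up to automorphisms. For $\D_6=\langle r,s\rangle$ we may take $g_1=s$, $g_3=r^{\pm2}$ and $g_4=r$. Again $\tau_{23}$ inverts $g_3$ and fixes $g_4$.

\medskip
The groups of order $12$ or $24$ with no normal Sylow $3$-subgroup are $A_4$, $A_4\times C_2$, $\SL_2(3)$ and $S_4$. It remains to treat these and the two groups of Claim 2.

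\medskip
{\bf Claim 5.} {\it The rows of $A_4$, $A_4\times C_2$, $\SL_2(3)$ and $\AGL$ are correct.}

Element orders and abelianizations leave only the listed signatures, together with $(6,6,6)$ for $A_4\times C_2$ and $(1;2)$, $(2,2,3,6)$ for $\SL_2(3)$. The first of these is impossible because all elements of order $6$ lie outside $A_4$. The other two would make $\SL_2(3)/\{\pm1\}$ abelian.

For $(1;2)$, let $V=G'$, an elementary abelian $2$-group with cyclic quotient. Using $\B$ we may assume that $\theta(a_1)\in V\setminus\{1\}$ and that $\theta(b_1)$ lies in a prescribed coset generating $G/V$. This coset is a single $V$-conjugacy class, and $\langle\theta(b_1)\rangle$ is transitive on $V\setminus\{1\}$. All such pairs are generating vectors, so there is exactly one type.

For $A_4$ and $(2,3,3,3)$, the entries $g_2,g_3,g_4$ lie in one conjugacy class and are not all equal. The group $A_4$ is sharply $2$-transitive on this class, so there are five such triples up to automorphisms. Three have a repeated entry and two do not. Exactly one of the five has product $1$, and it has no repeated entry. A braid move or its inverse turns a triple with a repeated entry into one without. Hence the four triples with $g_1\neq1$ are equivalent.

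The remaining triple has a unique lift to $\SL_2(3)$ with entries of order $3$. Its product is $-1$, since the Euclidean group $(3,3,3)$ is metabelian and $\SL_2(3)$ is not. This lift gives the signature $(2,3,3,3)$, and its negative gives $(6,6,6)$. Both types are unique, since automorphisms of $A_4$ lift to $\SL_2(3)$.

For $A_4\times\langle z\rangle$ and $(2,2,3,6)$, exactly one of $g_1,g_2$ lies in $A_4$, and we may assume that it is $g_2$. The pair $(g_2,g_3)$ is unique up to automorphisms, and $g_1=uz$ with $u\in C_2^2\leqslant A_4$ arbitrary. The twist $\tau_{13}$, followed by an inner automorphism, fixes $g_2,g_3$ and conjugates $u$ by $g_3$. So there are two types, according as $g_1$ is central or not.

\medskip
{\bf Claim 6.} {\it The rows of $S_4$ and $\AGaL$ are correct.}

Write $G=V\rtimes H$, where $(V,H)$ is $(\F_2^2,S_3)$ or $(\F_2^3,C_7\rtimes C_3)$. Let $h_i$ be the image of $g_i$ in $H$, and $e_i$ its order. The element orders of $G$ and the requirement that $\Delta$ map onto $H$ leave, up to ordering, only these cases:
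$$\begin{array}{c|cccc}
G& S_4&S_4&\AGaL&\AGaL\\ \hline
(m_i)&(2^5)&(2,2,4,4)&(2,3,3,3)&(6,6,6)\\
(e_i)&(1,2,2,2,2)&(2,2,2,2)&(1,3,3,3)&(3,3,3)
\end{array}$$

Fix $(h_i)$. Its lifts $(g_i)$ with product $1$ form a vector space of dimension $(l-1)\dim V$. Consider the linear map $(g_i)\mapsto(g_i^{e_i})$ from this space to $\bigoplus_i V^{h_i}$.

A lift in the kernel generates a quotient of a metabelian Euclidean group, hence a proper subgroup of $G$. As $V$ is irreducible, this subgroup is a complement to $V$. The complements are Sylow normalizers, so they are conjugate. Thus the kernel consists of the $V$-conjugates of $(h_i)$, and has dimension $\dim V$.

Since $\dim V^{h_i}=1$ for $h_i\neq1$, the target has dimension $(l-2)\dim V$ in all four cases. So the map is onto, and it classifies lifts up to conjugation by $V$. We need $g_i^{e_i}\neq1$ exactly when $m_i=2e_i$, and such a lift generates $G$. It is unique, except for the choice of the non-zero vector $g_1\in V$ when $h_1=1$. The twists $\tau_{1j}$ then fix $(h_i)$ and conjugate $g_1$ by $h_j$, so all these choices are equivalent.

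It remains to classify $(h_i)$ under $\B$ and conjugation. For $H=S_3$, the affine group of $\F_3$, there is one class by Lemma \ref{l2}. For $H=C_7\rtimes C_3$, the three non-trivial $h_i$ are affine maps of $\F_7$ with a common multiplier $t\in\{2,4\}$, which is an invariant of the type. By Lemma \ref{l1} there are two $H$-classes for each $t$. They are distinguished by the quadratic character of the difference of the first two fixed points. A braid move multiplies this difference by the non-square $-t$. So there is one type for each $t$.

\medskip
{\bf The last column.} All the actions listed are primitive, and they number $35$. For $(1;2)$ only the trivial character is allowed, and the entry is $1$.

For $h=0$, let $\Omega$ be the group of permutations of the $x_i$ induced by the stabilizer of $\ker\theta$ in $\B$. For abelian $G_0$ these are the permutations of the vector induced by automorphisms. By Theorem \ref{t1} and Burnside's lemma, the required number is
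$$|\Omega|^{-1}\sum_{w\in\Omega}\ \prod_{p\mid m}a_w(p),$$
where $a_w(p)$ counts the allowed characters $G_0\to\F_p^*$ fixed by $w$. A cyclic quotient of order $d$ supplies $\varphi(d)$ characters if $d\mid p-1$, and none otherwise. This explains the brackets, whose entries are read from the image of the vector in $G_0/G_0'$. The group $\Omega$ moves allowed characters only in the following cases.
\begin{enumerate}
\item For $C_2^2$ and $C_2^3$ there are two and three allowed characters, and $\Omega$ induces the full symmetric group on them.
\item For $(2,2,4,4)$ the allowed characters of $\Delta$ are $\alpha,\beta^{\pm1},\gamma^{\pm1},\delta^{\pm1}$, where $i^2=-1$ and
\begin{gather*}
\alpha=(-1,-1,-1,-1),\qquad \beta=(-1,-1,i,-i),\\
\gamma=(-1,1,i,i),\qquad \delta=(1,-1,i,i).
\end{gather*}
The four abelian rows admit $\{\beta^{\pm1}\}$, $\{\alpha,\beta^{\pm1}\}$, $\{\alpha,\gamma^{\pm1},\delta^{\pm1}\}$ and $\{\beta^{\pm1},\gamma^{\pm1}\}$. Here $\Omega=\langle(12),(34)\rangle$ in the first three rows, and $\Omega=\langle(34)\rangle$ in the fourth.
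\item For $(2,1,5)$ in $C_8$ and $(4,1,7)$ in $C_{12}$, the transposition $(23)$ acts as multiplication by $5$ and $7$. Among the allowed characters it moves exactly the faithful ones.
\item For $C_6\times C_2$, the three quotients of order $6$ are permuted faithfully by $\Omega=S_3$ for $(6,6,6)$, and by $\Omega=\langle(12)\rangle$ for $(2,2,3,6)$. The characters of order $3$ are fixed.
\end{enumerate}
Substitution gives the entries of Table \ref{tab}. \qed

\section{Proof of Theorem \ref{t3}}\label{s3}

Let $(S,G)$ be primitive, with $n$ squarefree and $G$ non-solvable.

\subsection*{The groups}
The order of a non-abelian simple group is divisible by $4$. So $G$ has exactly one non-abelian composition factor $T$. The solvable radical $M$ of $G$ has squarefree order, and hence a normal Sylow subgroup for its largest prime divisor.

A Sylow $2$-subgroup of $T$ has order at most $8$, and is not quaternion \cite{BS}. A simple group with dihedral or abelian Sylow $2$-subgroups is $\PSL_2(q)$, $A_7$, $J_1$ or of Ree type \cite{GW}, \cite{Wal}. Since the odd part of $|T|$ is squarefree, $T$ is $\PSL_2(\ell)$ with $\ell\geqslant5$ prime, or $J_1$.

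As $3$ divides $|T|$, Claim 1 gives $|M|\leqslant2$. If $M=1$, then $T\leqslant G\leqslant\Aut(T)$, so $G$ is $T$ or $\PGL_2(\ell)$. If $|M|=2$, then $G$ is $\PSL_2(\ell)\times C_2$ or $\SL_2(\ell)$. When $G\ne T$ we have $\ell\equiv\pm3\bmod 8$, so $T$ has no element of order $4$. Every action of one of these groups is primitive.

\subsection*{Necessary conditions}
None of the groups has elements of order $8$ or $9$.

For $T\times C_2$ and $\PGL_2(\ell)$, a signature of genus zero must have two even periods. A $(6,6,6)$ vector needs elements of order $6$ both inside and outside $T$. For $T\times C_2$ this means $\ell\equiv\pm1\bmod 12$. For $\PGL_2(\ell)$ it is impossible, since all elements of order $6$ are conjugate.

For $\SL_2(\ell)$, the only involution is central. So the signatures with more than three periods, as well as $(1;2)$, $(4,6,12)$ and $(6,6,6)$, would make $T$ a quotient of a solvable group. This leaves the listed signatures.

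The involutions of $\PSL_2(5)\cong\SL_2(4)$ and of $\PSL_2(7)\cong\GL_3(2)$ are transvections. If $[A,B]$ is a transvection then $AB-BA$ has rank one, and two such matrices are simultaneously triangularizable over the algebraic closure \cite{Gur}. This gives the three exceptions with signature $(1;2)$.

An involution of $\GL_3(2)$ is a product of two transpositions on the seven non-zero vectors. A $(2^5)$ vector would give a connected cover of the sphere of degree $7$ with total ramification $10<12$, which is impossible. Likewise, a $(2^5)$ vector of $\PGL_2(5)\cong S_5$ cannot have four odd entries, since $6<8$.

\subsection*{Existence for the linear groups}
Let $T=\PSL_2(\ell)$. By Dickson's theorem \cite[II.8]{Hup}, a subgroup of $\PGL_2(\ell)$ not containing $T$ fixes a point of $\mathbb P^1(\overline\F_\ell)$, or is dihedral, $A_4$, $S_4$ or $A_5$.

An element of order prime to $\ell$ lies in a torus with dihedral normalizer, so it is a product of two involutions. If it lies in $T$, these may be chosen both inside or both outside $T$. To {\it split} an entry of a vector is to replace it by two involutions with that product. Triples below have product $1$ and are named by the orders of their entries, which can be permuted by braid moves.

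Let $d\in\F_\ell^*$ be $1$ or a non-square, and let $\alpha,\beta,\gamma\in\F_\ell$. Then there are $A,B\in\GL_2(\ell)$ with determinants $d,d^{-1}$ and $(\tr A,\tr B,\tr AB)=(\alpha,\beta,\gamma)$. For $d=1$ this is due to Macbeath \cite{Mac}. Otherwise take
$$A=\begin{pmatrix}\alpha&-d\\1&0\end{pmatrix},\qquad B=\begin{pmatrix}x&\gamma-\alpha x+dy\\y&\beta-x\end{pmatrix}.$$
The equation $\det B=d^{-1}$ is solvable, because its quadratic part has discriminant $\alpha^2-4d\neq0$. The matrices have no common eigenvector provided that
\begin{equation}\label{irr}
\tr[A,B]+2=\alpha^2/d+d\beta^2+\gamma^2-\alpha\beta\gamma\neq4.
\end{equation}
If $\alpha\beta\gamma\neq0$, this can be arranged by changing the sign of $\gamma$. The projective order of a non-scalar matrix depends only on $\tr^2/\det$, and is $2$ exactly when the trace vanishes. Also, two elements of order greater than $2$ in a dihedral group generate a cyclic group. We obtain:

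\smallskip
$(*)$ {\it Given three elements of $\PGL_2(\ell)$ of orders greater than $2$, an even number of them outside $T$, there is a triple with the same orders and cosets that generates $A_4$, $S_4$, $A_5$ or a group containing $T$.}
\smallskip

The first three groups are excluded if some order is at least $6$, or if the orders are $(4,4,4)$. For $\ell\geqslant11$ put $k=(\ell+1)/2\geqslant6$. The traces $(\beta,\beta,0)$, with $\beta$ belonging to projective order $k$, satisfy \eqref{irr} because $k\neq4$. So $T$ also has a generating $(k,k,2)$ triple.

\smallskip
{\it The group $T$.} The triangle signatures follow from $(*)$. Splitting entries of $(6,3,6)$, $(4,4,4)$ and $(k,k,2)$ triples gives $(2,2,3,6)$, $(2,2,4,4)$ and $(2^5)$. For $\ell=5$, obtain $(2^5)$ from a $(3,5,2)$ triple of $A_5$ instead.

As a quotient of the modular group, $T$ has a generating $(2,3,\ell)$ triple. The traces $(1,1,-2)$ show that some element of order $\ell$ is a product of two elements of order $3$. All elements of order $\ell$ are conjugate in $\PGL_2(\ell)$, so we obtain $(2,3,3,3)$.

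\smallskip
{\it The group $T\times\langle z\rangle$.} Multiply by $z$ four entries of a $(2^5)$ vector of $T$, or two entries of a $(6,6,6)$ vector. For $(2,2,3,6)$, take a generating $(k,3,3)$ triple, or a $(5,3,3)$ triple if $\ell=5$. Split its first entry, and multiply the first and last entries of the result by $z$.

\smallskip
{\it The group $\PGL_2(\ell)$.} Elements of order divisible by $4$ lie outside $T$, and squares lie inside. So $(*)$ gives the three triangle signatures. For $(2,2,3,6)$, split the first entry of a $(6,3,6)$ triple, using at least one involution outside $T$.

For $\ell\geqslant11$, split the entries of order $k$ in $(k,4,4)$ and $(k,k,2)$ triples outside $T$. This gives $(2,2,4,4)$ and $(2^5)$ vectors with four entries outside $T$. In $S_5$, the generators $(1234)$ and $(5321)$ have a $3$-cycle as product, and we split it into transpositions. Splitting a generating $(2,4,5)$ triple of $S_5$ gives $(2^5)$.

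\smallskip
{\it The signature $(1;2)$} (compare \cite{MW}). For $\ell\geqslant11$, let $\lambda\in\F_\ell^*$ have order $(\ell-1)/2$ or $\ell-1$. Put
$$A=\begin{pmatrix}\lambda&0\\0&1\end{pmatrix},\qquad B=\begin{pmatrix}1&1\\\mu&1+\mu\end{pmatrix},\qquad \mu=\frac{2\lambda}{(\lambda-1)^2}.$$
Then $\tr[A,B]=0$, the order of $A$ is at least $5$, and $B$ does not preserve $\{0,\infty\}$. We have seen that $A_5$ has no generating pair with a commutator of order $2$. So the pair generates $T$ or $\PGL_2(\ell)$, respectively. For $T\times\langle z\rangle$, multiply one generator of $T$ by $z$. For $S_5$, take $(12345)$ and $(13)$.

\smallskip
{\it The group $\SL_2(\ell)$.} Choose $\alpha,\beta,\gamma$ to be traces of elements of the required orders. For $(3,7,42)$, $(3,10,15)$ and $(5,5,10)$, a common eigenvector would give three eigenvalues with product $1$, exactly one of which has even order. This is impossible. For $(3,12,12)$, the traces $(-1,\sqrt3,\sqrt3)$ satisfy \eqref{irr}. For $(4,5,20)$ we have $\ell\neq5$ and $\alpha=0$. The two traces $\beta,\beta'$ of elements of order $5$ have different squares, so one of them satisfies \eqref{irr}.

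By Dickson's theorem the projective image is $T$, except possibly for $(5,5,10)$ with $\ell>5$. In that case take the traces $(\beta,\beta,-\beta')$. If the image were $A_5$, its generators would lie in the classes $5A,5A,5B$. But this class multiplication coefficient equals $1$, and is accounted for by a commuting pair. Finally, no proper subgroup of $\SL_2(\ell)$ maps onto $T$.

\subsection*{Existence for $J_1$}
We use the following data from \cite{Atlas}. The group has order $175560$, and its non-trivial element orders are $2,3,5,6,7,10,11,15,19$. Elements of orders $2,3,5,6,7,15$ have centralizers of orders $120,30,30,6,7,15$. There is one class for each of the orders $2,3,6,7$, and all classes are real. The maximal subgroups are
$$\PSL_2(11),\quad \AGaL,\quad C_2\times A_5,\quad C_{19}\rtimes C_6,\quad C_{11}\rtimes C_{10},\quad \D_3\times\D_5,\quad C_7\rtimes C_6.$$
If $z$ has order $6$ or $10$, then $|\psi(z)|\leqslant\psi(1)/38$ for each non-trivial irreducible character $\psi$.

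Take two classes with centralizer orders $c_1,c_2$. By the Frobenius formula and the Cauchy--Schwarz inequality, the number of factorizations $z=xy$ with $x,y$ in these classes is at least
$$\frac{175560}{c_1c_2}\Big(1-\frac{\sqrt{c_1c_2}}{38}\Big).$$
Hence there are $(2,7,6)$, $(3,15,10)$ and $(5,5,10)$ triples. The last two generate $J_1$, since in no maximal subgroup is an element of order $10$ a product of elements of odd order.

For $(6,6,6)$ the bound exceeds $4000$. A maximal subgroup has at most two classes of elements of order $6$, and $z$ generates its own centralizer. So $z$ lies in at most two conjugates of each maximal subgroup. The seven orders add up to $1274$, so at most $2548$ factorizations fail to generate.

The group $J_1$ has a generating $(2,3,7)$ triple \cite{Sah}. The entry of order $3$ splits in $\D_3$. In $C_7\rtimes C_6$, the entry of order $7$ is a product of two involutions, and also of two elements of order $3$. By the above it is a product of elements of orders $2$ and $6$ too. This gives $(2^5)$, $(2,3,3,3)$ and $(2,2,3,6)$.

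For $(1;2)$, let $x$ have order $19$. The character sum for the classes of $x$, $x^{-1}$ and an involution is $1+(5-3-3)/77>0$. So some $[x,y]$ is an involution. The pair cannot lie in $C_{19}\rtimes C_6$, so it generates $J_1$.

\subsection*{The case $m>1$}
All the groups have abelianization of order at most $2$. For $h=0$, a character of order $2$ is allowed exactly when four entries lie outside its kernel. This needs signature $(2^5)$ or $(2,2,4,4)$, and we determined above when it happens. Theorem \ref{t1} now gives the last assertion. \qed

\begin{proof}[Proof of Corollary \ref{c1}]
A non-solvable core requires $|\PSL_2(\ell)|/4=\ell(\ell^2-1)/8$ to divide $n$ for some $\ell$; for $J_1$ take $\ell=5$. For $\ell\leqslant19$ the squarefree values are $15$, $42$, $165=15\cdot11$ and $273$. Among squarefree integers, the multiples of a squarefree $d$ have relative density $\prod_{p\mid d}(p+1)^{-1}$. Hence the lower density is at least
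$$\frac6{\pi^2}\Big(1-\frac1{24}-\frac1{96}-\frac1{448}\Big)-\sum_{j\geqslant23\text{ odd}}\frac{8}{j(j^2-4)}>0.57,$$
the sum being $2/483$. If $\gcd(n,6)=1$, the only possible cores are $C_2^2$, $C_4$ and $C_{20}$, and their rows give the three cases.
\end{proof}

\section{Proof of Theorem \ref{t4}}\label{s4}

Groups of a typical order have many normal Sylow subgroups. This principle is used in \cite{CVY} and \cite{You} to study the density of orders of finite quotients. We need a version covering all but a bounded part of the order.

Call a prime divisor $p$ of $n$ {\it ordinary} if:
\begin{enumerate}
\item $p\geqslant11$;
\item $p\nmid|\GL_k(r)|$ whenever $r$ is prime, $k\geqslant2$ and $r^k\mid 4n$;
\item $p\nmid|\Aut(T)|$ for each non-abelian simple group $T$ whose order divides $4n$.
\end{enumerate}
Condition (2) implies $p^2\nmid n$. In this section $m$ is the product of the ordinary primes, and $n_*=n/m$.

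\begin{prop}\label{p2}
In every action of genus $n+1$, the group $G$ has a cyclic normal Hall subgroup of order $m$ acting freely.
\end{prop}

\begin{proof}
Let $P$ be a Sylow subgroup for an ordinary prime $p$. It acts freely by (1). We show that it centralizes the generalized Fitting subgroup $F^*(G)$. It clearly centralizes $O_p(G)$.

Let $r\neq p$ with $O_r(G)\ne1$. If $r^2\mid 4n$, then by (2) $P$ acts trivially on the Frattini quotient of $O_r(G)$, and hence on $O_r(G)$. Otherwise $O_r(G)$ is a Sylow subgroup of order $r$. If $r\leqslant7$ then $p\nmid r-1$. If $r\geqslant11$, then $G$ acts on $O_r(G)$ by an allowed character, by Proposition \ref{p1}, and the order of this character divides $2520$. In both cases $P$ acts trivially.

If $G$ had at least $p$ components, then $2^p$ would divide $4n$. This contradicts (2), since $p\mid 2^{p-1}-1$. So $P$ normalizes each component. By (3) it acts trivially on the simple quotient, and hence on the component, which is perfect.

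Thus $P\leqslant C_G(F^*(G))=Z(F(G))$, and $P$ is normal.
\end{proof}

Let $\varepsilon>0$. The series $\sum r^{-k}$ over prime powers with $k\geqslant2$ converges. So does $\sum|T|^{-1}$ over non-abelian simple groups, by their classification. At most $4x/d$ integers $n\leqslant x$ satisfy $d\mid 4n$. Hence there is $Y$ such that, outside a set of upper density less than $\varepsilon$, all these $r^k$ and $|T|$ that divide $4n$ are at most $Y$.

For such $n$ we have $n_*\leqslant B$, where $B$ depends only on $\varepsilon$. By Proposition \ref{p2}, every core has $n_0\mid n_*$. There are finitely many types in each genus, so the first assertion follows.

\medskip
We now count types, assuming $n_*\leqslant B$. By Propositions \ref{p1} and \ref{p2}, they correspond to the $\B$-orbits of pairs $(K_0,(\chi_p)_{p\mid m})$. Here $K_0$ is one of a bounded number of torsion-free normal subgroups of index $4n_*$, and the $\chi_p$ are allowed characters of $G_0=\Delta/K_0$.

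By the Tur\'an--Kubilius inequality, after discarding a set of density zero we may assume the following. The number $m$ has $(1+o(1))\log\log n$ prime divisors, asymptotically half of them are $1\bmod4$, and at least one is $-1\bmod 2520$. For the latter prime, allowed characters have order at most $2$. So only $(1;2)$, $(2,2,4,4)$ and $(2^5)$ occur, and $(1;2)$ contributes a bounded number of types.

For $(2,2,4,4)$, the character $\alpha$ of Section \ref{s2} must factor through $G_0$. If $n$ were odd, the Sylow $2$-subgroups would be cyclic of order $4$. The image of $x_1$ would then be a square, contrary to $\alpha(x_1)=-1$. So $n$ is even and $c\geqslant3$. There is one allowed character for $p\equiv3\bmod4$, and there are at most seven for $p\equiv1\bmod4$. The contribution is at most $(\log g)^{\log\sqrt7+o(1)}$, and $\sqrt7<3$.

For $(2^5)$, the allowed characters of $\Delta$ are $\eta_1,\ldots,\eta_5$, where $\eta_i(x_j)=-1$ exactly when $j\neq i$. Any four are independent, and the product of all five is trivial. The abelianization of $G_0$ is an elementary abelian $2$-group whose order divides $4n$. So at most $c$ of the $\eta_i$ factor through $G_0$, and the contribution is $O(c^{\omega(m)})$.

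For the lower bound, let $A=\langle a\rangle\times\langle b\rangle$ have order $n_*$, where $a$ has order $2$ if $4\mid n_*$ and $a=1$ otherwise. Let $s$ be an involution inverting $A$. Then
$$(sz,\ asz,\ absz,\ bs,\ z)$$
is a $(2^5)$ generating vector of $(A\rtimes\langle s\rangle)\times\langle z\rangle$, where $z^2=1$. The characters $\eta_4,\eta_5$ factor through this group. So does $\eta_3$ if $n_*$ is even, and so do all five if $4\mid n_*$. As $\B$ acts on the $\eta_i$ through $S_5$, we obtain at least $c^{\omega(m)}/120$ types.

Finally, $c^{\omega(m)}=(\log g)^{\log c+o(1)}$. Since $\varepsilon$ was arbitrary, a diagonal argument gives the second assertion on a set of density one. \qed

\section{The case $g-1$ a prime power}\label{s5}

We prove Theorem \ref{t5} by the standard method for producing many normal subgroups; compare \cite{Mann}.

Let $\Delta$ have signature $(2^5)$, and let $\Pi$ be the kernel of the action of $C_2^2$ in genus two. Put $\Pi_1=\Pi$ and $\Pi_{j+1}=[\Pi_j,\Pi]\,\Pi_j^3$, and write $[\Pi:\Pi_j]=3^{s_j}$. The group $\Pi$ maps onto a free group of rank two. So $s_{j+1}$ is at least the number of basic commutators of weight $j$ in two letters, which is asymptotic to $2^j/j$ by Witt's formula. Hence $s_{j+1}\geqslant\frac32s_j$ for infinitely many $j$.

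Take such a $j\geqslant2$ and put $e=\lfloor s_j/16\rfloor$. The group $\Delta$ acts on the $\F_3$-space $\Pi_j/\Pi_{j+1}$ through $C_2^2$. This space is the sum of four eigenspaces, one of which has dimension at least $s_j/8\geqslant2e$. That eigenspace has at least $3^{e^2}$ subspaces of codimension $e$. Adding the other three eigenspaces, we obtain at least $3^{e^2}$ torsion-free normal subgroups of $\Delta$ of index $4n$, where
$$n=3^{s_j+e}\leqslant3^{17e+15}.$$

The corresponding actions are primitive, since their Sylow $3$-subgroups map onto $\Pi/\Pi_2\cong C_3^4$. As $\Delta$ has four generators, a given group arises from at most $(4n)^4$ kernels. So the number of isomorphism classes of groups is at least $3^{e^2}/(4n)^4$. For large $j$ this exceeds $g^{(\log g)/400}$, where $g=n+1$, because $17^2\log3<400$.

Each of these groups maps onto $\Delta/\Pi$, and so has an allowed character of order two. By Theorem \ref{t1}, its action is a core in genus $1+nm$ for every $m$ coprime to $6$. These genera have positive density. \qed

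\end{document}
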